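# The Cloning Theorem: Recognising History-Determinism Beyond Parity Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

An automaton is history-deterministic if its nondeterminism can be resolved while the input is being read. Lehtinen and Prakash (2025) proved that the 2-token game detects this property in parity automata, and so obtained a polynomial-time test for each parity index. Their proof is an induction on priorities.

We prove a token theorem that makes no assumption on the states or on the acceptance condition. We change the game in one respect: the opponent may discard one of his two tokens and clone the other. An arbitrary automaton is history-deterministic if and only if the resolving player wins this game and it suffices to keep a bounded number of candidate runs alive. The second condition is automatic for $\omega$-regular automata. The theorem also applies when nondeterminism is resolved only approximately.

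As consequences, history-determinism of cost automata (B-automata) is decidable in polynomial time for fixed numbers of counters and priorities, although the original 2-token game is incorrect for them. Whether a tropical automaton can be resolved with bounded regret, previously known to be in EXPTIME, is decidable in pseudo-polynomial time. The polynomial-time test for parity automata is a short corollary. Finally, we show that no such test exists on trees: guidability is EXPTIME-hard for coBüchi tree automata.

# 1 Introduction

A nondeterministic automaton chooses its run with the whole input in view. A controller or an online algorithm sees only the past. History-deterministic (HD) automata are those for which this makes no difference. Henzinger and Piterman introduced them for reactive synthesis [HP06]. Colcombet introduced them independently for cost automata, which cannot be determinised at all [Col09].

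Token games are the main tool for recognising these automata. In the $k$-token game, Adam spells a word and builds $k$ runs on it. Eve builds one run, and must do as well as the best of his. Bagnol and Kuperberg showed that winning against two tokens implies winning against any number, and that this characterises history-determinism for Büchi automata [BK18]. The characterisation was extended to coBüchi automata [BKLS20], and then to all parity automata by Lehtinen and Prakash [LP25]. Separate arguments cover several quantitative and timed models [BL23, BHL+24].

These proofs depend on the acceptance condition at hand. There is a reason for this, since the characterisation fails in general.

---

**Example 1.** *Consider a cost automaton over $\{a,b,c\}$ with an initial state $w$, two further states $s_b$ and $s_c$, and two counters called* delay *and* errors. *The value of a run is the supremum of its counter values.*

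*On $a$, the state $w$ either loops and increments* delay, *or commits to $s_b$ or $s_c$. These two states loop on $a$. On $b$ or $c$, every state moves to $w$ and resets* delay. *The counter* errors *is incremented when $s_b$ reads $c$ or $s_c$ reads $b$.*

*Every word has a run of value $0$, which predicts at the start of each block of $a$'s how the block will end. No online strategy has bounded value, because Adam can wait for a commitment and then contradict it. Yet Eve does well against any fixed number of tokens. She waits for one of Adam's tokens to commit and copies it, so each of her errors is also an error of his (Proposition 7.1).*

---

What Adam lacks in this example is a way to replace a token that guessed wrongly. We give him one. In the *2-token cloning game*, he may at any time discard one token and continue with two copies of the other. Eve must do as well as every infinite run that survives.

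We call an automaton *trackable* if, for some $k$, one can move, clone and discard $k$ tokens online so that an accepting run survives on every accepted word. Our main result is the following.

**The Cloning Theorem.** *Let $\mathcal A$ be an automaton with any set of states and any acceptance condition. Then $\mathcal A$ is history-deterministic if and only if it is trackable and Eve wins the 2-token cloning game on it.*

Trackability is a weak requirement. A bounded dynamic programme for finding a best run typically provides it, and the size of $k$ has no effect on the game to be solved. The theorem also has a quantitative form (Theorem 3.1), from which we derive efficient algorithms for cost automata and tropical automata.

The closest general statement is that the ordinary 2-token game characterises history-determinism of *explorable* automata [HIK26]. Explorability is trackability without cloning, and it already fails for simple safety automata. Tokens that jump or duplicate appear in the Joker game of Kuperberg and Skrzypczak [KS15] and in the width of Kuperberg and Majumdar [KM19]. Width allows runs to merge, which tracking does not.

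Our theorem gives the polynomial-time bound of [LP25]. It does not imply their finer result that cloning is unnecessary for parity automata, and we do not use that result.

# 2 Automata and Cloning Games

We write $[k]$ for $\{1,\dots,k\}$. Logarithms are in base 2.

**Automata.** An *automaton* consists of an alphabet, a set of states with an initial state $q_0$, and a set of transitions, each with a source, a letter and a target. These sets may be infinite. If all are finite, we call the automaton *finite*. Unless stated otherwise, automata are *complete*: every state has a transition on every letter.

A *run* is a path from $q_0$. An *acceptance condition* is an arbitrary set of infinite runs, and a word is accepted if it has an accepting run.

**History-determinism.** A *resolver* chooses each transition as a function of the letters read so far, including the current one. An automaton is *history-deterministic* if some resolver builds an accepting run on every accepted word.

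**Definition 2.1** (Cloning game). *In the $k$-token cloning game $C_k$, Eve holds a finite run, and so does each of Adam's $k$ tokens. All these runs are initially empty. Round $t\ge 1$ has three steps.*

1. *Adam chooses a letter $a$.*
2. *Eve extends her run by an $a$-transition.*
3. *Adam chooses a* parent map *$s_t\colon[k]\to[k]$. He gives each token $i$ the previous run of token $s_t(i)$, extended by an $a$-transition of his choice.*

A *lineage* is a sequence of tokens $(i_t)_{t\ge0}$ with $i_{t-1}=s_t(i_t)$ for all $t\geq1$. It spells an infinite run, which we also call a lineage. The ordinary $k$-token game is the case in which every parent map is the identity.

**Guarantees.** Let $R$ be a binary relation on infinite runs. A strategy of Eve *guarantees* $R$ if, in every play consistent with it, her run $\rho$ satisfies $\rho\,R\,\pi$ for every lineage $\pi$. Eve *wins* if she can guarantee the transitive relation "if $\pi$ is accepting, then so is $\rho$".

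We write $RS$ for composition: $\rho\,(RS)\,\pi$ holds if $\rho\,R\,\rho'$ and $\rho'\,S\,\pi$ for some run $\rho'$.

**Trackers.** A *$k$-tracker* performs step 3 of each round as a function of the letters read so far. An automaton is *trackable* if, for some $k$, it has a $k$-tracker that produces an accepting lineage on every accepted word.

**Finite games.** In a game on a finite graph with an $\omega$-regular winning condition, one player has a finite-memory winning strategy [BL69]. If the condition is a fixed language over a fixed set of edge colours, the winner can be found in polynomial time. One takes the product with a fixed deterministic parity automaton and solves a parity game with a fixed number of priorities.

# 3 Overview of Techniques

Everything rests on the following statement. Let
$$h(k)=\sum_{j=2}^{k}\lceil\log j\rceil ,$$
so that $h(k)\le k\lceil\log k\rceil$.

**Theorem 3.1.** *Fix any automaton and any $k\ge2$. If Eve can guarantee each of $R_1,\dots,R_{h(k)}$ in $C_2$, possibly by different strategies, then she can guarantee $R_1R_2\cdots R_{h(k)}$ in $C_k$.*

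Without cloning, one passes from two tokens to many by a tournament [BK18]. Eve imagines a token that follows two of Adam's, another that follows this one and a third of his, and so on. Cloning breaks this argument, because a lineage can move between different parts of the tournament infinitely often. We repair it in two steps.

**The takeover step.** Suppose first that, whenever Adam clones, a single token replaces all the others. Eve then clones her imagined plays along with his tokens. The part of the tournament that contains the survivor replaces the other part, together with its whole history.

**The dropping step.** A parent map is either a permutation or misses some token. If Eve knew which token would be missed next, she could ignore it and face only $k-1$ tokens. She therefore runs $k$ simulations, each ignoring a different token. When a token is missed, one simulation turns out to have been right, and it replaces all the others. The simulations thus behave as in the takeover step.

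The choice between a permutation and a missed element is borrowed from Zeiger's proof of the Krohn–Rhodes theorem [KR65, Zei67]. Following a growing tree of bounded width is also the subject of layered graph traversal [FFK+98], although there a metric allows wrong moves to be undone.

# 4 Applications and Concluding Remarks

We first recover the algorithmic theorem of [LP25].

**Corollary 4.1.** *A finite automaton with an $\omega$-regular acceptance condition is HD if and only if Eve wins $C_2$. For parity automata with a fixed number of priorities, this is decidable in polynomial time.*

**Cost automata.** A *B-automaton* is a finite parity automaton with counters. Each transition increments, resets or ignores each counter. The *value* of a run is the supremum of its counter values if it satisfies the parity condition, and $\infty$ otherwise. Finite words are covered by appending an end marker.

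Following [Col09], a B-automaton is HD if for every $n$ there are a number $N$ and a resolver with this property: on every word having a run of value at most $n$, the resolver builds a run of value at most $N$. We know of no earlier polynomial-time test for this property.

**Theorem 4.2.** *For fixed numbers of counters and priorities, history-determinism of B-automata is decidable in polynomial time.*

**Tropical automata.** A *tropical automaton* is a finite automaton with final states and integer weights on transitions. The *cost* of a finite run is its total weight if it ends in a final state, and $\infty$ otherwise. Let $f(u)$ be the least cost of a run on $u$. A resolver has *regret* at most $r$ if its run on every finite word $u$ costs at most $f(u)+r$.

Filiot, Jecker, Lhote, Pérez and Raskin showed that the existence of such a resolver is EXPTIME-complete when $r$ is given. They also placed in EXPTIME the question of whether some $r$ suffices [FJL+17]. We remove the exponential dependence on the number of states from the latter.

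**Theorem 4.3.** *Let $\mathcal A$ be a tropical automaton with $n\geq2$ states and weights in $[-W,W]$, where $W\ge1$. One can decide in time polynomial in $|\mathcal A|$ and $W$ whether $\mathcal A$ has a resolver of finite regret. If it does, it has one of regret $O(n^6W^2\log n)$.*

**Limits of the method.** Example 1 shows that cloning is needed. Trackability is needed too.

**Proposition 4.4.** *There is an automaton that is not HD and on which Eve wins $C_2$.*

*Proof.* Take one state and the alphabet $\mathbb N$. For each letter, take one transition for each number $m\in\mathbb N$. A run with letters $a_1a_2\cdots$ and numbers $m_1m_2\cdots$ is accepting if, for some $c\in\mathbb N$, we have $m_{t+c}\ge a_{2t}$ for all $t$.

Every word is accepted, by taking $m_t=a_{2t}$. Eve wins $C_2$ by playing the larger of Adam's two numbers from the previous round. Every resolver fails if each $a_{2t}$ is chosen above all the numbers it has already played. ∎

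The counterpart of history-determinism for tree automata is *guidability* [CL08]. There, no polynomial-time test of any kind is possible.

**Theorem 4.5.** *Deciding whether a coBüchi tree automaton is guidable is EXPTIME-hard.*

**Open Problem 1.** *Is guidability of parity tree automata in EXPTIME? Is it in P for Büchi tree automata?*

# 5 Climbing from Two Tokens to Many

The *takeover game* $T_k$ is the restriction of $C_k$ in which every parent map is either the identity or constant.

## 5.1 The takeover step

**Lemma 5.1.** *If Eve can guarantee $R$ in $C_2$ and $S$ in $T_m$, then she can guarantee $RS$ in $T_{2m}$.*

*Proof.* Let $\tau$ guarantee $R$ in $C_2$, and let $\sigma$ guarantee $S$ in $T_m$. Name Adam's tokens by pairs $(b,j)\in[2]\times[m]$.

Eve maintains two finite plays $P_1,P_2$ of $T_m$ consistent with $\sigma$. In $P_b$, Adam's token $j$ holds the same run as the real token $(b,j)$. Let $e_b$ be Eve's run in $P_b$. She also maintains a play of $C_2$ consistent with $\tau$, in which Adam's tokens hold $e_1$ and $e_2$. Her run in this last play is her real run.

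When a letter arrives, $\tau$ gives her real move, and $\sigma$ extends $e_1$ and $e_2$. Adam then makes his real move, and she updates the imagined plays.

* If the parent map is the identity, she completes the round of each $P_b$ with the moves of the tokens $(b,\cdot)$. In $C_2$ she uses the identity map.
* If it is constantly $(b^*,j^*)$, she obtains both new plays from $P_{b^*}$. For the new $P_b$, she completes the round with the constant map $j^*$ and the transitions of the tokens $(b,\cdot)$. In $C_2$ she uses the constant map $b^*$.

Let $(b_t,j_t)_t$ be a real lineage, spelling $\pi$. Then $(b_t)_t$ is a lineage of the play of $C_2$, spelling some run $e$. The plays $P_{b_t}$, each taken at time $t$, extend one another. Their limit is a play consistent with $\sigma$, in which Eve's run is $e$ and $(j_t)_t$ is a lineage spelling $\pi$. Hence $e\,S\,\pi$, and her real run $\rho$ satisfies $\rho\,R\,e$. ∎

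**Corollary 5.2.** *Let $k\ge2$ and $r=\lceil\log k\rceil$. If Eve can guarantee each of $R_1,\dots,R_r$ in $C_2$, then she can guarantee $R_1\cdots R_r$ in $T_k$.*

*Proof.* For $k=2^r$, use Lemma 5.1 and induction, starting from the fact that $T_2$ is a restriction of $C_2$. For smaller $k$, Eve imagines extra tokens that always hold the same run as token 1. ∎

## 5.2 The dropping step

**Lemma 5.3.** *Let $k\ge3$. If Eve can guarantee $R$ in $T_k$ and $S$ in $C_{k-1}$, then she can guarantee $RS$ in $C_k$.*

*Proof.* Let $\tau$ guarantee $R$ in $T_k$, and let $\sigma$ guarantee $S$ in $C_{k-1}$. By renumbering Adam's tokens as the play proceeds, Eve may assume that every bijective parent map is the identity. This does not change the runs spelled by lineages.

She maintains finite plays $P_1,\dots,P_k$ of $C_{k-1}$ consistent with $\sigma$. In $P_x$, Adam's tokens hold the runs of the real tokens other than $x$, listed in increasing order. Let $e_x$ be Eve's run in $P_x$. Her real run is produced by $\tau$, in a play of $T_k$ in which Adam's tokens hold $e_1,\dots,e_k$.

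When a letter arrives, $\tau$ gives her real move, and $\sigma$ extends each $e_x$. Adam then makes his real move, with parent map $s$.

* If $s$ is the identity, she completes the round of each $P_x$ with the moves of the tokens other than $x$. In $T_k$ she uses the identity map.
* Otherwise, she picks a token $z$ outside the image of $s$, and we say that the round *drops* $z$. She obtains each new $P_x$ from $P_z$, by completing the round with the move that produces the new tokens other than $x$. This move is legal because all their parents are present in $P_z$. In $T_k$ she uses the constant map $z$.

Let $(i_t)_t$ be a real lineage, spelling $\pi$. We define a sequence $(x_t)_t$ with $x_t\ne i_t$ for all $t$.

Suppose that some round after $t$ drops a token. Let $t'$ be the first such round, and let $x_t$ be the token it drops. Then $i_t=i_{t'-1}=s_{t'}(i_{t'})\ne x_t$. If from some point on no token is dropped, then $i_t$ is constant from that point, and we let $x_t$ be a fixed different token.

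By construction, $(x_t)_t$ is a lineage of the play of $T_k$. Let $e$ be the run it spells. The plays $P_{x_t}$, each taken at time $t$, extend one another. Their limit is consistent with $\sigma$ and has $e$ as Eve's run. Since $x_t\ne i_t$ at all times, $\pi$ is one of its lineages. Hence $e\,S\,\pi$, and her real run $\rho$ satisfies $\rho\,R\,e$. ∎

*Proof of Theorem 3.1.* The case $k=2$ is the hypothesis. For $k\ge3$, apply Corollary 5.2 to the first $\lceil\log k\rceil$ relations and the induction hypothesis to the remaining $h(k-1)$. Lemma 5.3 combines the two strategies. ∎

*Proof of the Cloning Theorem.* A resolver witnessing history-determinism is a 1-tracker. It also wins $C_2$, by ignoring Adam's tokens.

Conversely, suppose that $\mathcal A$ has a suitable $k$-tracker and that Eve wins $C_2$. We may assume $k\ge2$. By Theorem 3.1 and transitivity, she wins $C_k$. Playing this strategy against the tracker defines a resolver. On an accepted word, some lineage is accepting, and therefore so is the resolver's run. ∎

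# 6 $\omega$-Regular Automata

The next lemma is a standard ingredient of Büchi determinisation [MS95, KW08]. We include a proof.

**Lemma 6.1.** *Let $X$ be an $\omega$-regular set of runs of a finite automaton. There is a tracker that produces a lineage in $X$ on every word that has a run in $X$.*

*Proof.* Take the product with a complete nondeterministic Büchi automaton for $X$. Lineages of the product project to lineages of the original automaton, so it suffices to treat a Büchi automaton.

The *profile* of a run is the binary word that records with a 1 each accepting transition. For every currently reachable state, the tracker keeps a run to that state whose profile is lexicographically greatest. Such a run can be found among the extensions of the runs kept in the previous round. Spare tokens hold duplicates.

Consider an accepting run with states $q_0q_1\cdots$ and profile $b_1b_2\cdots$. Let $y_t$ be the profile kept for $q_t$ at time $t$. Then $y_{t+1}\ge y_tb_{t+1}$. For each $j$, the length-$j$ prefixes of the words $y_t$ are therefore nondecreasing, and they stabilise. Let $y$ be the infinite word they define, and note that $y_t\le y[1..t]$.

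Suppose that $y$ has no 1 after position $p$. For large $t$, the word $y_t$ starts with $y[1..p]$ and is at most $y[1..t]$, so it equals $y[1..t]$. This forces $b_{t+1}=0$ for all large $t$, a contradiction. Hence $y$ has infinitely many 1's.

At every time $t$, some token has profile $y[1..t]$: take the ancestor of the token kept for $q_{t'}$, with $t'$ large. The parent of such a token has profile $y[1..t-1]$. By König's lemma, some lineage has profile $y$, and it is accepting. ∎

*Proof of Corollary 4.1.* The characterisation follows from Lemma 6.1 and the Cloning Theorem.

For parity automata, $C_2$ is played on a graph of polynomial size that records the three current states and the choices made within a round. Colour each round by its parent map and its three priorities. A nondeterministic automaton can guess a lineage from these colours, so the winning condition is $\omega$-regular. It depends only on the set of priorities. ∎

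# 7 Cost Automata

For runs of a B-automaton, let $R_{n,N}$ be the relation "if $\pi$ has value at most $n$, then $\rho$ has value at most $N$".

## 7.1 Cloning is necessary and sufficient

**Proposition 7.1.** *The automaton of Example 1 is not HD. However, for all $k$ and $n$, Eve can guarantee $R_{n,k(n+1)}$ on it in the ordinary $k$-token game.*

*Proof.* Against a resolver, play $a$ until it commits, then play the letter that contradicts the commitment, and repeat. One of the two counters is unbounded, although the word has a run of value $0$.

In the token game, Eve watches the first of Adam's tokens whose counters have never exceeded $n$. If there is none, she has nothing left to guarantee. When she is in $w$ and reads $a$, she stays if the watched token is in $w$, and otherwise moves to its state.

Whenever she stays, her delay equals that of the watched token before the move. So her delay never exceeds $n+1$. Charge each of her errors to the token whose commitment she copied. That token errs in the same round, and had at most $n$ errors when she copied it. Each token is therefore charged at most $n+1$ times. ∎

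**Lemma 7.2.** *A B-automaton is HD if and only if for every $n$ there is an $N$ such that Eve can guarantee $R_{n,N}$ in $C_2$.*

*Proof.* If the automaton is HD, Eve uses a resolver.

Conversely, fix $n$. The runs of value at most $n$ form an $\omega$-regular set, so Lemma 6.1 gives a $k$-tracker for them, with $k\geq2$. Put $h=h(k)$ and $n_0=n$. Choose $n_1,\dots,n_h$ so that Eve can guarantee each $R_{n_i,n_{i+1}}$ in $C_2$. By Theorem 3.1, in $C_k$ she can guarantee
$$R_{n_{h-1},n_h}\cdots R_{n_0,n_1}\subseteq R_{n,n_h}.$$
Playing against the tracker gives the required resolver. ∎

## 7.2 Removing the bounds

We now replace boundedness by an $\omega$-regular condition, using a pumping argument familiar from cost games (see, for example, [Boj15]).

Call a state *useful* if some infinite run starting there has finite value. Fix $M$ such that every useful state has such a run of value at most $M$. Call a run *balanced* if every counter that it increments infinitely often is also reset infinitely often.

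A state is useful exactly when it has a balanced run satisfying the parity condition, because such a run can be taken ultimately periodic. For fixed numbers of counters and priorities, the useful states can thus be computed in polynomial time. If $q_0$ is not useful, the automaton is trivially HD, so assume that it is.

The *limit game* is $C_2$ with Adam's tokens confined to useful states. Adam loses if he cannot move. Eve wins an infinite play if some lineage is unbalanced, or if both of the following hold.

1. Her run is balanced.
2. If some lineage satisfies the parity condition, then so does her run.

**Lemma 7.3.** *Eve wins the limit game if and only if for every $n$ there is an $N$ such that she can guarantee $R_{n,N}$ in $C_2$.*

*Proof.* **Suppose Adam wins the limit game.** Fix a finite-memory winning strategy for him. A *configuration* consists of the three states and his memory at the end of a round. Let $n$ be twice the number of configurations.

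No counter of his tokens ever exceeds $n$. Otherwise, the run of some token has more than $n$ increments of one counter with no reset between them. Two of these increments occur in rounds that end in the same configuration, with the token's ancestor having the same index. By repeating her moves between these rounds forever, Eve creates an unbalanced lineage. This contradicts the choice of his strategy.

Fix any $N$. In $C_2$, Adam follows this strategy until a counter of Eve exceeds $N$. If that happens, he clones one token and continues both copies along a run of value at most $M$. He obtains a lineage of value at most $n+M$, while Eve's value exceeds $N$.

If it never happens, Eve's run is balanced, so condition 2 fails. Then some lineage has value at most $n$, while her run has value $\infty$. Thus she cannot guarantee $R_{n+M,N}$ for any $N$.

**Suppose Eve wins the limit game.** Fix a finite-memory winning strategy for her, and fix $n$. First restrict Adam to moves that keep all his counters at most $n$. Every lineage is then balanced, so conditions 1 and 2 hold in every infinite play.

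Now let a configuration consist of the three states, Eve's memory, and the counter values of Adam's tokens. Let $N$ be the number of configurations. If a counter of Eve exceeded $N$, Adam could repeat forever a segment that increments it without resetting it. This would violate condition 1. So her strategy guarantees $R_{n,N}$ against the restricted Adam.

In the unrestricted game, call a token *lost* if its run has exceeded $n$ or left the useful states. Descendants of lost tokens are lost. Whenever exactly one token is lost, Eve pretends that it has the same parent and transition as the other. The pretended play obeys the restriction for as long as some token is not lost. Every real lineage of value at most $n$ is a lineage of the pretended play. Hence she guarantees $R_{n,N}$ in $C_2$. ∎

*Proof of Theorem 4.2.* By Lemmas 7.2 and 7.3, it suffices to solve the limit game. Its graph has polynomial size. Colour each round by its parent map and by the priorities and counter actions of its three transitions. The winning condition is then a fixed $\omega$-regular language. ∎

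# 8 Tropical Automata

Fix $\mathcal A$, $n$ and $W$ as in Theorem 4.3. For $r\in\mathbb N$, write $\rho\,R_r\,\pi$ if every finite prefix of $\rho$ costs at most $r$ more than the prefix of $\pi$ of the same length. Then $R_rR_s\subseteq R_{r+s}$.

Adam can make any current token the ancestor of a lineage. So guaranteeing $R_r$ means that, at all times, Eve's run costs at most $r$ more than the run of each token.

**Lemma 8.1.** *If Eve can guarantee $R_r$ in $C_2$ on a tropical automaton with at most $n$ states, then it has a resolver of regret at most $h(n)\,r$.*

*Proof.* Use the $n$-tracker that keeps a run of least total weight to each reachable state, and apply Theorem 3.1. ∎

We use the following facts about energy games [BCD+11]. In such a game, each round adds an integer to an energy level, which Eve must keep nonnegative. Whether some initial credit suffices is decidable in time polynomial in the size of the game and the largest absolute weight. If there are $m$ positions between rounds and each round lowers the energy by at most $U$, then credit $mU$ suffices whenever any credit does.

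## 8.1 Pruning

Say that a state $q$ *follows* a state $p$ if, for some $r$, Eve can guarantee $R_r$ in the 1-token game with her token starting at $q$ and Adam's at $p$. The two tokens may move in different subautomata of $\mathcal A$. Call a state *dead* if it cannot reach a final state. Put $G=2n^2W$.

**Lemma 8.2.** *Whether $q$ follows $p$ is decidable in time polynomial in $|\mathcal A|$ and $W$. If it does, then $r=G$ suffices.*

*Proof.* Consider the energy game on pairs of states in which each round adds Adam's weight minus Eve's. She wins at once if his state is dead. She loses at once if his state is final and hers is not.

Winning with credit $r$ guarantees $R_r$. Conversely, a strategy that guarantees $R_r$ wins with credit $r+2nW$, because from a state that is not dead Adam can reach a final state in fewer than $n$ steps. The claims follow from the facts above. ∎

We prune the automaton in the spirit of [FJL+17, LP25]. *Keep* an $a$-transition from $q$ to $q'$ if, in $\mathcal A$, the state $q'$ follows every $a$-successor of $q$. Let $\mathcal B$ be the part of $\mathcal A$ reachable from $q_0$ by kept transitions, with only those transitions.

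**Lemma 8.3.** *$\mathcal A$ has a resolver of finite regret if and only if all of the following hold.*

1. *$\mathcal B$ is complete.*
2. *The state $q_0$ in $\mathcal B$ follows the state $q_0$ in $\mathcal A$.*
3. *Within $\mathcal B$, any two states reached on the same word follow each other.*
4. *$\mathcal B$ has a resolver of finite regret.*

*Under conditions 1 and 2, a resolver of regret $r$ for $\mathcal B$ has regret at most $r+G$ for $\mathcal A$.*

*Proof.* By condition 2 and Lemma 8.2, the least cost of a word in $\mathcal B$ exceeds that in $\mathcal A$ by at most $G$. This proves the last sentence and the "if" direction.

For the converse, let $f_q(v)$ be the least cost of $v$ from $q$ in $\mathcal A$. Call $q$ *good* if $\mathcal A$, started at $q$, has a resolver of finite regret.

Let $\sigma$ be such a resolver, with regret $r$, and suppose it moves to $q'$ on $a$. Its continuation $\sigma'$ costs at most $f_p(v)+r+2W$ on every word $v$, for every $a$-successor $p$ of $q$. So this transition is kept, and $\sigma'$ shows that $q'$ is good. By induction, $\sigma$ uses only kept transitions. The target $q''$ of any other kept $a$-transition from $q$ is good as well: from $q''$, Eve can follow the run built by $\sigma'$.

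Hence, if $q_0$ is good, every state of $\mathcal B$ is good and has a resolver that stays in $\mathcal B$. This gives conditions 1, 2 and 4.

For a kept $a$-transition from $q$ to $q'$, each of $f_{q'}(v)$ and $f_q(av)$ is at most the other plus a constant independent of $v$. By induction, if $\mathcal B$ reaches $p$ and $p'$ on the same word, the same is true of $f_p(v)$ and $f_{p'}(v)$. The resolver from $p$ then shows that $p$ follows $p'$ within $\mathcal B$. ∎

## 8.2 Keeping the two tokens close

Assume conditions 1 and 3, and put $D=G+2W$. The *narrow game* is $C_2$ on $\mathcal B$, with Adam required to keep the total weights of his two tokens within $D$ of each other.

**Lemma 8.4.** *If Eve can guarantee $R_r$ in the narrow game, then she can guarantee it in $C_2$ on $\mathcal B$.*

*Proof.* Eve plays her narrow strategy against two imagined *shadows*, one for each real token. Each shadow carries a rule for answering the transitions of its real token. The rule ensures that, whatever that token does, the shadow never costs more than it. Initially the rule is to copy. When a real token is cloned, its shadow is cloned together with its rule.

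Suppose that, at the start of a round, the total weight of one shadow exceeds that of the other by at least $G$. Eve replaces the heavier shadow by a clone of the lighter one. The new rule simulates the old shadow and follows it, using condition 3. By Lemma 8.2 this loses at most $G$, so the new shadow never costs more than the old one would have.

After this replacement, if one was needed, the total weights differ by less than $G$. So they differ by at most $D$ after the round. The replacement and Adam's real cloning combine into a single parent map. The shadows therefore make legal moves in the narrow game, and Eve's cost is always at most $r$ above that of each real token. ∎

*Proof of Theorem 4.3.* By Lemma 8.2, we can build $\mathcal B$ and check conditions 1–3 within the time bound. Assume that they hold. By condition 3, states reached on the same word are either all final or all non-final, and either all dead or all not dead.

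Turn the narrow game into an energy game. A position records the three states and the difference between the total weights of Adam's tokens. The energy is the initial credit, plus the smaller of his two total weights, minus Eve's total weight. Eve wins at once if the states are dead. There are at most $n^3(2D+1)$ positions. Each round lowers the energy by at most $2W$ and raises it by at most $D+2W$.

If $\mathcal B$ has a resolver of finite regret, that resolver wins this game with some credit, as in Lemma 8.2. Conversely, if some credit suffices, then $r=2Wn^3(2D+1)$ does, and Eve guarantees $R_r$ in the narrow game. By Lemmas 8.4 and 8.1, $\mathcal B$ then has a resolver of regret at most $h(n)\,r$.

Solving the energy game therefore decides condition 4. When all four conditions hold, $\mathcal A$ has a resolver of regret at most $h(n)\,r+G=O(n^6W^2\log n)$. ∎

# 9 Tree Automata

We consider finite, possibly incomplete, automata on infinite binary trees. A transition has a source, a letter, a priority, and a pair of states for the two children. A coBüchi automaton has priorities 1 and 2, and accepts a run if every branch has finitely many 1's.

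In the *simulation game* of $\mathcal B$ by $\mathcal A$, each round has three steps. Adam picks a transition of $\mathcal B$, Eve picks a transition of $\mathcal A$ on the same letter, and Adam picks a child. A player who cannot move loses. Eve wins an infinite play if her path is accepting or his is rejecting.

The automaton $\mathcal A$ is *guidable* if Eve wins this game for every parity automaton $\mathcal B$ such that $L(\mathcal B)\subseteq L(\mathcal A)$ and every state of $\mathcal B$ accepts some tree. This is the game form of the definition in [CL08].

*Proof of Theorem 4.5.* Emptiness of an intersection of deterministic top-down automata on finite trees is EXPTIME-hard [Sei94]. Such automata can be viewed as deterministic coBüchi automata that use priority 1 until they reach a leaf. So let $\mathcal D_i$, for $i\in\mathbb Z_k$, be deterministic coBüchi tree automata with initial states $d_i$. Assume that the alphabet contains the letters $0$ and $1$.

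We build $\mathcal A$ by adding a state $\top$ that accepts everything, deterministic states $z_0,z_1$ that check that the root is labelled $0$ or $1$ respectively, and states $x_i,y_i$ for $i\in\mathbb Z_k$. The initial state is $x_0$. On every letter, for all $i,j\in\mathbb Z_k$ and $b\in\{0,1\}$, there are transitions

* $x_i\to(d_i,y_i)$ and $y_i\to(z_b,x_{i+b})$, of priority 2;
* $x_i\to(\top,y_j)$ and $y_i\to(\top,x_j)$, of priority 1.

List the left subtrees along the rightmost branch of a tree as $s_1,u_1,s_2,u_2,\dots$. Let $b_j$ be 1 if the root of $u_j$ is labelled 1, and 0 otherwise. Put $\beta_j=b_1+\dots+b_{j-1}$. The tree is accepted exactly when there is a $c\in\mathbb Z_k$ such that, for almost all $j$, the root of $u_j$ is labelled 0 or 1 and $s_j\in L(\mathcal D_{c+\beta_j})$.

We show that $\mathcal A$ is guidable if and only if $I=\bigcap_iL(\mathcal D_i)$ is empty.

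**Suppose $I\ne\emptyset$.** Let $\mathcal B$ check that every $s_j$ is in $I$, and send into every $u_j$ one state that allows both root labels 0 and 1. Then $L(\mathcal B)\subseteq L(\mathcal A)$. If Eve ever sends $z_b$ to the left, Adam goes left and plays the other label. Otherwise he goes right forever, and she sees priority 1 infinitely often. So $\mathcal A$ is not guidable.

**Suppose $I=\emptyset$.** Let $\mathcal B$ be as in the definition of guidability. Consider an accepting path of $\mathcal B$ along the rightmost branch. Let $S_1,U_1,S_2,U_2,\dots$ be the nonempty languages of the states it sends to the left. Every choice of $s_j\in S_j$ and $u_j\in U_j$ gives a tree in $L(\mathcal A)$. In particular, for almost all $j$, all roots in $U_j$ are labelled 0 or 1.

Only finitely many $U_j$ allow both labels. Otherwise, fix the trees $s_j$. Each is rejected by some $\mathcal D_{e_j}$. For any $c$, we can use the next $k-1$ free labels to arrange that $c+\beta_j=e_j$ at the following index $j$. Doing so infinitely often for every $c$ produces a rejected tree.

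Let $b_j$ now be 1 if all roots in $U_j$ are labelled 1, and 0 otherwise, and define $\beta_j$ accordingly. For some $c$, we have $S_j\subseteq L(\mathcal D_{c+\beta_j})$ for almost all $j$. Otherwise we could choose pairwise disjoint infinite sets of failing indices, one for each $c$, and again produce a rejected tree.

Eve's strategy is as follows. She keeps a candidate $c$, so that the index of her state is $c$ plus the sum of the bits $b_j$ so far. She takes a priority 2 transition whenever the language of Adam's left state is included in the language of the left state of that transition. Otherwise she takes a priority 1 transition and replaces $c$ by $c+1$.

If Adam goes right forever along an accepting path, the two observations above show that she changes her candidate only finitely often. If he goes left, she is in a deterministic state whose language contains that of his state. Every finite path of his, and every accepting infinite one, then extends to an accepting run on a tree that her state accepts. So she wins in either case. ∎
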